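\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title{Nonidentical Kuramoto oscillators have critical connectivity $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kuramoto model with natural frequencies of size at most $\Omega$ on dense graphs. For every $0<\Omega<1/2$, we prove that the critical connectivity guaranteeing exactly one stable phase-locked state equals $\max\{3/4,\,1/2+\Omega\}$. Thus the value $3/4$ conjectured by Bandeira, Kireeva, Maillard, and R\"odder, which was recently shown to be wrong for identical oscillators, is correct under arbitrarily small heterogeneity. We also prove that graphs with connectivity at least $11/12$ have at most one stable locked state for every choice of frequencies.
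\end{abstract}

\maketitle

\section{Introduction}

Kuramoto introduced his model to explain how oscillators with different natural frequencies come to move at a common frequency \cite{kuramoto}. When all pairs of oscillators interact, the outcome is unambiguous: there is at most one stable phase-locked state \cite{aeyels-rogge,mirollo-strogatz}. On other networks there may be none, or many. It is therefore natural to ask how dense a network must be to behave like the complete graph.

Let $G=(V,E)$ be a finite simple graph on $n$ vertices with adjacency matrix $(w_{uv})$. We add a loop at every vertex, so that $w_{uu}=1$. The Kuramoto model with natural frequencies $\omega\in\RR^V$ is
\begin{equation}\label{eq:model}
    \dot\theta_u=\omega_u+\frac1n\sum_{v\in V}w_{uv}\sin(\theta_v-\theta_u).
\end{equation}
Passing to a rotating frame, we always assume $\sum_u\omega_u=0$. A coupling constant $K$ amounts to replacing $\omega$ by $\omega/K$. The system is the negative gradient flow of
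\begin{equation}\label{eq:energy}
    \mathcal E_{G,\omega}(\theta):=\frac1{2n}\sum_{u,v\in V}w_{uv}\bigl(1-\cos(\theta_u-\theta_v)\bigr)-\sum_{u\in V}\omega_u\theta_u .
\end{equation}
A \emph{locked state} is a critical point of \eqref{eq:energy}, counted modulo $2\pi$ and global rotation. It is \emph{stable} if it is a local minimum, and \emph{strictly stable} if the Hessian is positive definite on the orthogonal complement of the constants.

We call $G$ \emph{$\Omega$-monostable} if it has exactly one stable locked state for every $\omega$ with $\norm{\omega}_\infty\le\Omega$. The connectivity and the critical connectivity are
\[
    \mu(G):=\frac{\min_{v}\deg v+1}{n},
    \qquad
    \mu_{\mathrm c}(\Omega):=\inf\bigl\{\mu:\text{every }G\text{ with }\mu(G)\ge\mu\text{ is }\Omega\text{-monostable}\bigr\}.
\]

Most previous work concerns $\Omega=0$, where monostability is called global synchronization. Following \cite{taylor,ling-xu-bandeira,lu-steinerberger}, Kassabov, Strogatz, and Townsend proved $\mu_{\mathrm c}(0)\le3/4$ \cite{kst}. Bandeira, Kireeva, Maillard, and R\"odder conjectured that this is sharp \cite[Conjecture~5]{randomstrasse}, and Lepsveridze and Zhang refuted the conjecture \cite{lepsveridze-zhang}. The best current bounds, due to O'Keeffe \cite{okeeffe-lower,okeeffe-upper}, are
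\begin{equation}\label{eq:known}
    0.6929\le\mu_{\mathrm c}(0)\le0.717.
\end{equation}
For $\Omega>0$, Ling \cite{ling} gave a sufficient condition for a unique stable locked state, which requires connectivity above $0.7929$ however small the frequencies are.

Our main result determines the critical connectivity for every $\Omega\in(0,1/2)$. This is the whole range of interest, since for $\Omega>1/2$ even complete graphs can fail to lock.

\begin{theorem}\label{thm:main}
For every $0<\Omega<1/2$,
\[
    \mu_{\mathrm c}(\Omega)=\max\Bigl\{\frac34,\ \frac12+\Omega\Bigr\}.
\]
More precisely, the following hold.
\begin{enumerate}
\item If $\mu(G)\ge3/4$ and $\norm\omega_\infty<\mu(G)-1/2$, then there is exactly one strictly stable locked state, and its phases lie in an open arc of length $\pi/2$. If moreover $\mu(G)>3/4$, then the Hessian has a negative eigenvalue at every other locked state.
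\item For every $n\ge16$ divisible by $4$, there are a graph with $\mu(G)=3/4-1/n$ and frequencies with $\norm\omega_\infty\le2/n$ for which there are two strictly stable locked states.
\item For every even $n$ and $1\le k\le n/2$, there is a graph with $\mu(G)=1/2+k/n$ such that, for every $\Omega>k/n$, some $\omega$ with $\norm\omega_\infty=\Omega$ admits no locked state.
\end{enumerate}
\end{theorem}

Parts (1) and (2) locate the minimum degree threshold to within a single neighbor. Together with \eqref{eq:known}, the theorem shows that $\mu_{\mathrm c}$ jumps at $\Omega=0$: the improvements below $3/4$ hold only for exactly identical oscillators. We do not improve \eqref{eq:known}, and the value of $\mu_{\mathrm c}(0)$ remains open.

For large frequencies a locked state need not exist, but one may still ask for uniqueness. Our second result extends the classical uniqueness theorem from complete graphs to all sufficiently dense graphs.

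\begin{theorem}\label{thm:arbitrary}
If $\mu(G)\ge11/12$, then for every $\omega\in\RR^V$ there is at most one locked state with positive semidefinite Hessian.
\end{theorem}

The frequencies in \cref{thm:main}(2) are chosen by hand, but this is not essential. In the limit of strong coupling, the threshold is $3/4$ for every bounded nondegenerate frequency distribution.

\begin{theorem}\label{thm:random}
Let $0<\Omega\le1/20$, and let $\nu$ be a probability measure on $[-\Omega,\Omega]$ with mean zero and positive variance. Draw $n$ frequencies independently from $\nu$ and subtract their average. Every graph on these oscillators with $\mu(G)>3/4$ has exactly one stable locked state. With probability tending to $1$ as $n\to\infty$ through multiples of $4$, some graph on them with $\mu(G)\ge3/4-3\Omega$ has two strictly stable locked states.
\end{theorem}

Finally, the graphs predicted in \cite{randomstrasse} exist even for identical oscillators, provided the coupling has a small nonzero phase lag as in \cite{sakaguchi-kuramoto}.

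\begin{theorem}\label{thm:lag}
There is an absolute constant $\alpha_0>0$ such that the following holds. For every $0<\abs\alpha\le\alpha_0$ and $\varepsilon>0$, there is a graph with $\mu(G)\ge3/4-\varepsilon$ on which
\begin{equation}\label{eq:lag}
    \dot\theta_u=\frac1n\sum_{v\in V}w_{uv}\sin(\theta_v-\theta_u-\alpha)
\end{equation}
has a rigidly rotating solution that is linearly stable modulo rotation and has a quarter of its phases within $\varepsilon$ of each corner of a square.
\end{theorem}

\subsection{Proof Outline}

The uniqueness statement in \cref{thm:main} is proved in two steps.
\begin{enumerate}
\item We bound the Hessian of $G$ by the Hessian of the complete graph plus a diagonal matrix. This comparison matrix is diagonal minus rank two, so its positivity can be analyzed exactly. In \cref{sec:order}, we deduce that above connectivity $3/4$, every configuration with positive semidefinite Hessian has order parameter larger than $1/2$. This step does not involve the frequencies.
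\item Missing edges at a vertex can stabilize it, or they can reduce the torque on it, but they cannot do both at full strength. In \cref{sec:confinement}, we quantify this trade-off and combine it with Jensen's inequality to confine all phases to a quarter circle. There the energy is strictly convex.
\end{enumerate}

For \cref{thm:arbitrary} there is no convex region to aim for. In \cref{sec:arbitrary}, we instead test the Hessians of two locked states against each other and show that one of them has a negative direction.

The constructions are in \cref{sec:four}. They start from four equal clusters at quarter turns, the configuration that \cite{lepsveridze-zhang} rules out for identical oscillators. We show that a small torque allows its flat directions to be lifted at first order in the displacement, while all losses are of second order. \Cref{sec:proof} assembles the proof of \cref{thm:main}.

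\subsection{Related Work}

For complete graphs, uniqueness of the stable locked state is due to Aeyels and Rogge \cite{aeyels-rogge} and Mirollo and Strogatz \cite{mirollo-strogatz}. Our test functions in \cref{sec:order,sec:confinement} adapt their diagonal-minus-low-rank analysis. Existence of a locked state within a quarter circle follows from a standard comparison of the extreme oscillators; see D\"orfler and Bullo \cite{dorfler-bullo}. We include that argument, and the new content of \cref{thm:main}(1) is the exclusion of all other stable states. Treating a dense graph as a perturbation of the complete graph is common to \cite{ling-xu-bandeira,kst,ling}, and McRae \cite{mcrae} obtained the $3/4$ bound for identical oscillators by a spectral comparison.

The degenerate four-cluster state was found by Townsend, Stillman, and Strogatz \cite{tss} and identified as the barrier at $3/4$ in \cite{kst}. Canale \cite{canale} and O'Keeffe \cite{okeeffe-lower} obtained stable states of identical oscillators by splitting its clusters and thinning links between them. We use the same devices. In their setting stability costs a constant fraction of the edges, whereas here one edge suffices. Persistence of locked states under random sampling of a weighted graph, used in \cref{thm:random}, is studied more generally in \cite{bramburger-holzer}.

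\section{Order parameter estimates}\label{sec:order}

In this section we prove the lower bound on the order parameter, \cref{prop:rho}. We write $\E$ for the average over $V$, with subscripts indicating the variables when needed. Set
\[
    \delta:=1-\mu(G),\qquad m_{uv}:=1-w_{uv},
\]
so that $\E_v m_{uv}\le\delta$ for every $u$. Given a configuration $\theta$, put $z_u:=e^{i\theta_u}$. After a global rotation, the order parameter $\rho:=\E z$ is real and nonnegative. We always use this normalization, and write
\[
    X_u:=\rho\cos\theta_u,\qquad Y_u:=\rho\sin\theta_u,\qquad\text{so that}\qquad \E X=\rho^2.
\]
The local field $h_u:=\E_v w_{uv}z_v$ satisfies
\begin{equation}\label{eq:field}
    \abs{h_u-\rho}\le\delta,\qquad \abs{h_u}\le1.
\end{equation}
Put $r_u:=\E_v w_{uv}\cos(\theta_u-\theta_v)$. Then $\theta$ is a locked state if and only if
\begin{equation}\label{eq:first-order}
    \overline{z_u}\,h_u=r_u-i\omega_u\qquad(u\in V).
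\end{equation}
The Hessian of \eqref{eq:energy} does not depend on $\omega$. Up to a factor of $n$, it is the quadratic form
\begin{equation}\label{eq:hessian}
    \cQ_\theta(f):=\frac12\E_{u,v}\,w_{uv}\cos(\theta_u-\theta_v)(f_u-f_v)^2\qquad(f\in\RR^V).
\end{equation}
If $\cQ_\theta\succeq0$, then testing on the indicator of $u$ gives $r_u\ge1/n>0$.

\begin{lemma}\label{lem:comparison}
Let $a_u:=2\,\E_v m_{uv}\abs{\cos(\theta_u-\theta_v)}$, so that $0\le a_u\le2\delta$. For every $f\in\RR^V$,
\[
    \cQ_\theta(f)\le\E\bigl[(X+a)f^2\bigr]-\abs{\E fz}^2.
\]
\end{lemma}

\begin{proof}
Since $\E_v\cos(\theta_u-\theta_v)=X_u$, we have
\[
    \cQ_\theta(f)=\E Xf^2-\abs{\E fz}^2-\frac12\E_{u,v}\,m_{uv}\cos(\theta_u-\theta_v)(f_u-f_v)^2.
\]
Bound the last term using $(f_u-f_v)^2\le2f_u^2+2f_v^2$ and the symmetry of $m$.
\end{proof}

The next proposition applies to every configuration, whether or not it is a locked state.

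\begin{proposition}\label{prop:rho}
Suppose $\delta\le1/4$ and $\cQ_\theta\succeq0$. If $\delta=1/4$, suppose also that $\cQ_\theta(f)>0$ for all nonconstant $f$. Then
\[
    \rho>\frac12\qquad\text{and}\qquad\rho^2\ge\frac12-\delta.
\]
\end{proposition}

\begin{proof}
Let $A\in(2\delta,1/2]$ if $\delta<1/4$, and let $A=1/2$ if $\delta=1/4$. We claim that
\begin{equation}\label{eq:strict-comparison}
    \E\bigl[(X+A)f^2\bigr]>\abs{\E fz}^2\qquad\text{for all }f\ne0.
\end{equation}
For constant $f$ this reads $\rho^2+A>\rho^2$. For nonconstant $f$ it follows from \cref{lem:comparison}, where either $A>2\delta$ or $\cQ_\theta(f)>0$ makes the inequality strict. Testing on indicators shows that $X+A>0$ everywhere. Define
\[
    S_{\cos}:=\E\frac{\cos^2\theta}{X+A},\qquad S_{\sin}:=\E\frac{\sin^2\theta}{X+A},\qquad I:=S_{\cos}+S_{\sin}=\E\frac1{X+A}.
\]
Take $f=\sin\theta/(X+A)$. Either $f=0$, or \eqref{eq:strict-comparison} gives $S_{\sin}>S_{\sin}^2$. In both cases $S_{\sin}<1$. Likewise $S_{\cos}<1$, and hence $I<2$. Taking $A=1/2$ shows that $\rho\ne0$, as otherwise $I=2$.

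Using $\rho^2\sin^2\theta=\rho^2-X^2$ and $\E X=\rho^2$, we compute
\[
    \rho^2S_{\sin}=\E\Bigl[\frac{\rho^2-A^2}{X+A}-X+A\Bigr]=(\rho^2-A^2)I-\rho^2+A.
\]
Therefore $S_{\sin}<1$ is equivalent to
\begin{equation}\label{eq:resolvent}
    (\rho^2-A^2)I<2\rho^2-A.
\end{equation}
For $A=1/2$ this says $(2-I)(\rho^2-1/4)>0$, so $\rho>1/2$.

For general $A$ we now know that $\rho>A$, and Jensen's inequality gives $I\ge1/(\rho^2+A)$. Substituting into \eqref{eq:resolvent} and simplifying yields $\rho^2>(1-A)/2$. Letting $A\downarrow2\delta$ proves the second bound.
\end{proof}

\section{Confinement to a quarter circle}\label{sec:confinement}

We now bring in the frequencies. The goal of this section is \cref{prop:confinement}, which places every stable locked state in a quarter circle. We begin with the trade-off mentioned in the outline: at a vertex where $\abs{Y_u}$ is nearly as large as possible, the correction $a_u$ is nearly zero.

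\begin{lemma}\label{lem:tradeoff}
Let $\theta$ be a locked state, and put $P:=\norm\omega_\infty+\delta$. Then for every $u\in V$,
\[
    \abs{Y_u}\le P\qquad\text{and}\qquad a_u\le2\sqrt{P^2-Y_u^2}.
\]
If $\cQ_\theta\succeq0$ and $\rho>P$, then also $X_u>0$ for every $u$.
\end{lemma}

\begin{proof}
Let $\sigma_u:=\E_v m_{uv}\sin(\theta_u-\theta_v)$. The first-order condition gives $Y_u=\omega_u+\sigma_u$. The point $(a_u/2,\sigma_u)$ is a combination of unit vectors with total weight at most $\delta$, so $a_u^2/4+\sigma_u^2\le\delta^2$. Hence
\[
    0\le\delta-\sigma_u\le P-Y_u,\qquad0\le\delta+\sigma_u\le P+Y_u,
\]
and multiplying these gives $a_u^2/4\le P^2-Y_u^2$.

For the last claim, \eqref{eq:field} and \eqref{eq:first-order} show that the points $(X_u,Y_u)$ and $(r_u,\omega_u)$ are at distance at most $\delta$. Suppose $X_u\le0$. Since $r_u>0$, the point $(X_u,Y_u)$ is then also within $\delta$ of $(0,\omega_u)$. This gives $\rho\le\abs{\omega_u}+\delta\le P$, a contradiction.
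\end{proof}

\begin{lemma}\label{lem:convex}
Let $1/4<\rho^2\le1/2$, and put $\kappa:=4\rho^2-1$. The function
\[
    g(x):=\frac{\rho^2-x^2}{x+\sqrt{4x^2-\kappa}}
\]
is convex on $[\sqrt\kappa/2,\rho]$. This interval contains $\rho^2$, and $g(\rho^2)=\rho^2$.
\end{lemma}

\begin{proof}
Write
\[
    g(x)=(\rho-x)\Bigl[\frac{\rho}{x+\sqrt{4x^2-\kappa}}+\frac1{1+\sqrt{4-\kappa/x^2}}\Bigr].
\]
Since $\kappa>0$, both denominators are positive, increasing, and concave. Their reciprocals are therefore decreasing and convex. Thus $g$ is a product of two nonnegative decreasing convex functions, and so it is convex. Finally, $4\rho^4-\kappa=(1-2\rho^2)^2$ and $1-2\rho^2\ge0$, so $\rho^2\ge\sqrt\kappa/2$ and $g(\rho^2)=(\rho^2-\rho^4)/(1-\rho^2)=\rho^2$.
\end{proof}

\begin{proposition}\label{prop:confinement}
Let $\theta$ be a locked state with $\cQ_\theta\succeq0$ and $\rho>1/2$. If $\norm\omega_\infty+\delta<1/2$, then $\abs{\theta_u}<\pi/4$ for every $u\in V$.
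\end{proposition}

\begin{proof}
By \cref{lem:tradeoff}, every vertex satisfies
\begin{equation}\label{eq:pointwise}
    X_u>0,\qquad\abs{Y_u}<\frac12,\qquad a_u<\sqrt{1-4Y_u^2}=\sqrt{4X_u^2-\kappa},
\end{equation}
where $\kappa=4\rho^2-1$. It suffices to show that $\rho^2>1/2$, for then $\cos\theta_u>0$ and $\abs{\sin\theta_u}<1/\sqrt2$.

Suppose instead that $\rho^2\le1/2$, and let $S:=\E\bigl[Y^2/(X+a)\bigr]$. Applying \cref{lem:comparison} to $f=Y/(X+a)$ gives
\[
    0\le\cQ_\theta(f)\le S-(\E f\sin\theta)^2=S-S^2/\rho^2,
\]
so $S\le\rho^2$. On the other hand, $Y$ is not identically zero, since otherwise $\rho=1$. By \eqref{eq:pointwise}, \cref{lem:convex}, and Jensen's inequality,
\[
    S>\E g(X)\ge g(\E X)=g(\rho^2)=\rho^2.
\]
This is a contradiction.
\end{proof}

It remains to record the standard fact that the quarter circle contains exactly one locked state.

\begin{lemma}\label{lem:existence}
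If $\norm\omega_\infty+\delta<1/2$, then there is exactly one locked state whose phases lie in an open arc of length $\pi/2$, and it is strictly stable.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact convex set of $\theta\in\RR^V$ with $\E\theta=0$ and $\max\theta-\min\theta\le\pi/2$. The graph is connected because $\delta<1/2$. In the relative interior of $\mathcal K$ all weights in \eqref{eq:hessian} are positive on edges, so the Hessian is positive definite modulo constants. It therefore suffices to show that a minimizer of $\mathcal E_{G,\omega}$ on $\mathcal K$ lies in the relative interior.

Suppose a minimizer has $\theta_u-\theta_{u'}=\pi/2$ for some $u,u'$. For every $v$, the numbers $\sin(\theta_u-\theta_v)$ and $\sin(\theta_v-\theta_{u'})$ are nonnegative and have sum at least $1$. Since $u$ and $u'$ have at least $(1-2\delta)n$ common neighbors, counting loops,
\[
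    \partial_u\mathcal E_{G,\omega}-\partial_{u'}\mathcal E_{G,\omega}\ge1-2\delta-2\norm\omega_\infty>0.
\]
This holds for every maximal $u$ and minimal $u'$. Lowering all maximal phases and raising all minimal phases slightly, while preserving the mean, stays in $\mathcal K$ and decreases the energy. This is a contradiction.
\end{proof}

\section{Uniqueness for arbitrary frequencies}\label{sec:arbitrary}

In this section we prove \cref{thm:arbitrary}. Let $\theta$ and $\theta'$ be locked states for the same frequencies, each rotated so that its order parameter is real and nonnegative. Quantities attached to $\theta'$ carry a prime. Define functions on $V$ by
\[
    \chi:=\theta'-\theta,\qquad q:=1-\cos\chi,\qquad R:=r+r',\qquad Z:=(r'-r)\sin\chi+\omega q.
\]
Write $(Wf)_u=\E_vw_{uv}f_v$ and $(Mf)_u=\E_vm_{uv}f_v$. By Schur's test, $M$ has norm at most $\delta$ on every $L^p(V)$. We also put
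\[
    x:=z'-z,\qquad k:=Wx=h'-h=(\rho'-\rho)-Mx.
\]

The following inequality is our only use of the two Hessians beyond \cref{prop:rho}. The idea is that the test function $\sin\chi$ is nearly neutral for the sum of the Hessians, so a correction of opposite signs at the two states can make the sum negative.

\begin{lemma}\label{lem:two-state}
If $\cQ_\theta\succeq0$ and $\cQ_{\theta'}\succeq0$, then
\[
    \E\,q\abs Z\le\E\Bigl(\frac R2+\delta\Bigr)q^2.
\]
\end{lemma}

\begin{proof}
Write $\langle f,g\rangle=\E\,\Re(\overline fg)$, so that $\cQ_\theta(f)=\E rf^2-\langle ifz,W(ifz)\rangle$. By \eqref{eq:first-order}, we have $k=z'(r'-i\omega)-z(r-i\omega)$, and hence pointwise
\[
    \Im(\overline zk)=r'\sin\chi+\omega q,\qquad\Im(\overline{z'}k)=r\sin\chi-\omega q,\qquad\Re(\overline xk)=Rq.
\]
Let $g\in\RR^V$, and set $f=\sin\chi+g$ and $f'=\sin\chi-g$. Then
\[
    ifz=x+e,\qquad if'z'=x+e',\qquad\text{where}\qquad e:=z(q+ig),\quad e':=-z'(q+ig).
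\]
Since $\langle x+e,W(x+e)\rangle=2\langle x+e,k\rangle-\langle x,k\rangle+\langle e,We\rangle$, and similarly for $e'$, we obtain
\begin{align*}
    \cQ_\theta(f)&=\E\bigl[rf^2-2f(r'\sin\chi+\omega q)+Rq\bigr]-\langle e,We\rangle,\\
    \cQ_{\theta'}(f')&=\E\bigl[r'f'^2-2f'(r\sin\chi-\omega q)+Rq\bigr]-\langle e',We'\rangle.
\end{align*}
Moreover, $-\langle e,We\rangle=\langle e,Me\rangle-\abs{\E e}^2\le\delta\,\E(q^2+g^2)$, and the same holds for $e'$. Adding the two identities and using $2q-\sin^2\chi=q^2$ gives
\[
    0\le\cQ_\theta(f)+\cQ_{\theta'}(f')\le\E\bigl[(R+2\delta)(q^2+g^2)-4gZ\bigr].
\]
Taking $g=q\sgn Z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of \cref{thm:arbitrary}]
Suppose both Hessians are positive semidefinite. All the estimates above remain valid when $\delta$ is replaced by an upper bound, so we take $\delta=1/12$. By \cref{prop:rho}, we may assume $0.645\le\rho\le\rho'$. In particular $\delta/\rho\le0.13$.

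We first bound $\chi$. By \eqref{eq:field}, both $\abs{h_u}$ and $\abs{h'_u}$ lie in $[0.56,1]$, and both arguments are at most $\arcsin(0.13)$ in absolute value. Since $r_u>0$, \eqref{eq:first-order} allows us to choose the representative
\[
    \theta_u=\arg h_u+\arcsin(\omega_u/\abs{h_u}),
\]
and likewise for $\theta'_u$. The function $\beta\mapsto\beta-\arcsin(0.56\sin\beta)$ is increasing on $[0,\pi/2]$, so the two arcsine terms differ by at most $\arccos(0.56)$. Thus $\abs\chi\le\arccos(0.56)+2\arcsin(0.13)<1.24$. Set
\[
    \varphi:=\frac{\theta+\theta'}2,\qquad s:=\sin\frac\chi2,\qquad c:=\cos\frac\chi2\ge0.81,\qquad N:=R\cos\varphi+\omega\sin\varphi.
\]
Note that $q=2s^2$ and $\abs x=2\abs s$.

Next we bound $\abs Z$ from below. We have $e^{-i\varphi}k=(r'-r)c+2\omega s+iRs$, and therefore
\[
    2s\,\Im k=Z\sin\varphi+qN.
\]
Since $\rho'-\rho$ is real, $\abs{\Im k}\le\abs{Mx}$. Hence $\abs Z\ge qN-2\abs s\abs{Mx}$, and H\"older's inequality gives
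\[
    \E\,q\abs Z\ge\E Nq^2-4\norm s_4^3\norm{Mx}_4\ge\E Nq^2-8\delta\,\E s^4=\E(N-2\delta)q^2.
\]
Comparing with \cref{lem:two-state}, we find
\begin{equation}\label{eq:final-two-state}
    \E\Bigl(N-\frac R2-3\delta\Bigr)q^2\le0.
\end{equation}

We claim that the factor in parentheses is positive at every vertex. By \eqref{eq:field} and \eqref{eq:first-order},
\[
    R\cos\varphi+2\omega\sin\varphi=\Re\bigl(e^{i\chi/2}h\bigr)+\Re\bigl(e^{-i\chi/2}h'\bigr)\ge(\rho+\rho')c-2\delta,
\]
and so
\[
    N-\frac R2\ge\frac{(\rho+\rho')c}2-\delta-\frac R2(1-\cos\varphi).
\]
Furthermore, $0<r/\rho\le\cos\theta+0.13$ and $0<r'/\rho'\le\cos\theta'+0.13$. As $\cos\theta+\cos\theta'=2c\cos\varphi$, it follows that
\[
    \frac R2(1-\cos\varphi)\le\rho'(c\cos\varphi+0.13)(1-\cos\varphi)\le\rho'\,\frac{(c+0.13)^2}{4c}\le\rho'\Bigl(\frac c4+0.071\Bigr).
\]
Consequently,
\[
    N-\frac R2\ge\frac{\rho c}2+\rho'\Bigl(\frac c4-0.071\Bigr)-\delta\ge0.645\Bigl(\frac34\cdot0.81-0.071\Bigr)-\frac1{12}>0.26>3\delta.
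\]
This proves the claim. Now \eqref{eq:final-two-state} forces $q=0$, so $\theta'=\theta$.
\end{proof}

\section{Stabilizing the four-cluster state}\label{sec:four}

We turn to the constructions. Throughout this section, $V$ is partitioned into clusters $B_0,\dots,B_3$ of size $n/4$, with indices taken modulo $4$, and
\[
    \theta_u=\frac{\pi j}2+t_u\qquad(u\in B_j).
\]
Define
\[
    T^2:=\E t^2,\qquad H_j:=\frac1{n^2}\sum_{u\in B_j}\sum_{v\in B_{j+1}}w_{uv}\sin(t_u-t_v).
\]
For $f\in\RR^V$, write $f=b+g$, where $b$ takes a constant value $b_j$ on $B_j$ and $g$ sums to zero on each cluster. Put $d_j:=b_j-b_{j+1}$. If $\E f=0$, then the spectral gap of the four-cycle gives
\begin{equation}\label{eq:cycle-gap}
    \E b^2\le\frac18\sum_jd_j^2.
\end{equation}

All three constructions rest on the next estimate. Its point is that $H_j$ is of first order in $t$, whereas the error term is of second order.

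\begin{lemma}\label{lem:four}
Suppose there are no edges between $B_j$ and $B_{j+2}$, every vertex has at most $n/20$ non-neighbors in its own cluster, and $\norm t_\infty\le1/50$. Then
\[
    \cQ_\theta(f)\ge\sum_{j=0}^3\bigl(H_j-160T^2\bigr)d_j^2+\frac1{20}\E g^2.
\]
\end{lemma}

\begin{proof}
The edges inside clusters contribute at least $\cos(1/25)\,(1/4-2/20)\,\E g^2\ge\E g^2/8$. The edges between adjacent clusters contribute
\[
    \frac1{n^2}\sum_j\sum_{u\in B_j}\sum_{v\in B_{j+1}}w_{uv}\sin(t_u-t_v)(d_j+g_u-g_v)^2.
\]
Expand the square. The terms in $d_j^2$ sum to $\sum_jH_jd_j^2$, and the terms in $(g_u-g_v)^2$ sum to at least $-\E g^2/25$. By Cauchy--Schwarz, the cross terms are bounded in absolute value by
\[
    2T(\E g^2)^{1/2}\sum_j\abs{d_j}\le160T^2\sum_jd_j^2+\frac1{40}\E g^2.
\]
The lemma follows since $1/8-1/25-1/40\ge1/20$.
\end{proof}

In the first construction we remove a single edge from the four-cluster graph of \cite{tss,kst}.

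\begin{proposition}\label{prop:one-edge}
Let $n=4N\ge16$. Let $G$ contain all edges inside clusters and between adjacent clusters, except for one edge $u_0u_1$ with $u_0\in B_0$ and $u_1\in B_1$, and no other edges. There are frequencies with $\norm\omega_\infty\le2/n$ for which $G$ has two strictly stable locked states.
\end{proposition}

\begin{proof}
Since $1/(N+1)-1/N<0$, we can choose $\gamma_0,\dots,\gamma_3$ whose cyclic differences $D_j=\gamma_j-\gamma_{j+1}$ satisfy
\[
    D_0>\frac1{N+1},\qquad D_1>-\frac1N,\qquad D_2>0,\qquad D_3>0.
\]
Set $t_{u_1}=\varepsilon(\gamma_1+1)$, and $t_u=\varepsilon\gamma_j$ for every other $u\in B_j$. As $\varepsilon\downarrow0$, the quantities $n^2H_j/\varepsilon$ converge to
\[
    (N^2-1)D_0-(N-1),\qquad N^2D_1+N,\qquad N^2D_2,\qquad N^2D_3,
\]
all of which are positive. Meanwhile $T^2=O(\varepsilon^2)$. By \cref{lem:four}, for small $\varepsilon>0$ we have $\cQ_\theta(f)>0$ for all nonconstant $f$.

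Define $\omega_u:=\E_vw_{uv}\sin(\theta_u-\theta_v)$. These frequencies sum to zero and make $\theta$ a strictly stable locked state. At $\varepsilon=0$ they equal $1/n$ at $u_0$, $-1/n$ at $u_1$, and zero elsewhere. Hence $\norm\omega_\infty\le2/n$ for small $\varepsilon$. Finally, $\delta=1/4+1/n$, so $\norm\omega_\infty+\delta\le1/4+3/n<1/2$. \Cref{lem:existence} supplies a second strictly stable locked state, contained in a quarter circle.
\end{proof}

When the frequencies are prescribed, we choose the edges to balance them.

\begin{proof}[Proof of \cref{thm:random}]
The centered frequencies have size at most $2\Omega<1/4$, so the first assertion follows from \cref{prop:rho,prop:confinement,lem:existence}.

For the second, let $\xi_u$ be the sampled frequencies, let $\omega_u=\xi_u-\E\xi$, and let $v_\nu>0$ be the variance of $\nu$. Fix the clusters in advance. Put $\lambda=10^{-4}$ and $t_u=-\lambda\xi_u$, and define
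\[
    p(\xi,\xi'):=\frac{\bigl[4(\xi-\xi')+\sin\lambda(\xi-\xi')\bigr]_+}{\cos\lambda(\xi-\xi')}\in[0,9\Omega].
\]
Make each cluster a clique, and put no edges between opposite clusters. For $u\in B_j$ and $v\in B_{j+1}$, include the edge $uv$ independently with probability $1-p(\xi_u,\xi_v)$. By Hoeffding's inequality and the law of large numbers, the following estimates hold uniformly in $u$ with probability tending to $1$.

At most one of $p(\xi,\xi')$ and $p(\xi',\xi)$ is nonzero, so $\mu(G)\ge3/4-9\Omega/4-o(1)\ge3/4-3\Omega$. Up to $o(1)$, the right-hand side of \eqref{eq:model} at $u$ equals
\[
    \xi_u+\frac14\int\Bigl[\sin\lambda(\xi_u-\xi')-\bigl(p(\xi_u,\xi')-p(\xi',\xi_u)\bigr)\cos\lambda(\xi_u-\xi')\Bigr]d\nu(\xi')
    =\xi_u-\int(\xi_u-\xi')\,d\nu(\xi')=0.
\]
Furthermore, $T^2\to\lambda^2v_\nu$ and
\[
    H_j\longrightarrow\frac1{16}\iint p(\xi,\xi')\sin\lambda(\xi-\xi')\,d\nu(\xi)\,d\nu(\xi')\ge\frac\lambda8\iint(\xi-\xi')_+^2\,d\nu(\xi)\,d\nu(\xi')=\frac{\lambda v_\nu}8.
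\]
Since $160\lambda<1/8$, \cref{lem:four} and \eqref{eq:cycle-gap} give a constant $c>0$, independent of $n$, such that $\cQ_\theta(f)\ge c\,\E f^2$ whenever $\E f=0$.

It remains to correct $\theta$ to an exact locked state. Let $\Phi(\theta)$ denote the right-hand side of \eqref{eq:model}, and let $L=-D\Phi(\theta)$. Both take values in the mean-zero functions. Suppose $Lf=y$ with $\E f=0$. Then $(\E f^2)^{1/2}\le\norm y_\infty/c$. Since
\[
    r_uf_u=y_u+\E_vw_{uv}\cos(\theta_u-\theta_v)f_v\qquad\text{and}\qquad r_u\ge\frac15,
\]
we get $\norm f_\infty\le5(1+1/c)\norm y_\infty$. Also, $D\Phi$ is $4$-Lipschitz with respect to the supremum norm, and $\norm{\Phi(\theta)}_\infty=o(1)$. Hence $f\mapsto f+L^{-1}\Phi(\theta+f)$ is a contraction of a supremum-norm ball of radius $o(1)$ in the mean-zero functions. Its fixed point gives a locked state. Its Hessian form differs from $\cQ_\theta(f)$ by $o(1)\,\E f^2$, so it is strictly stable.

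Finally, $\norm\omega_\infty+\delta\le1/4+4\Omega+o(1)<1/2$, and \cref{lem:existence} supplies the second state.
\end{proof}

A phase lag makes the velocity of an oscillator depend on $r_u$. We can therefore create effective frequencies by removing a few edges inside the clusters.

\begin{proof}[Proof of \cref{thm:lag}]
Take $\alpha_0=\arctan10^{-4}$. Replacing $\theta$ by $-\theta$, we may assume $\alpha>0$. Put $\tau=\tan\alpha$ and $\lambda=10^{-5}$, and let $\eta>0$ be a rational number that is small in terms of $\tau$ and $\varepsilon$. By continuity, we can choose $t\in[\lambda\eta,2\lambda\eta]$ so that
\[
    \kappa:=\frac2\tau\bigl(\eta\cos2t-\sin2t\bigr)\in(0,2\eta/\tau)
\]
is rational. Choose an even $N$ such that $\eta N$ and $\kappa N$ are integers. Split each cluster into halves $B_j^\pm$ of size $N$, placed at $\pi j/2\pm t$. Start with all edges inside clusters and between adjacent clusters. For every $j$, delete an $\eta N$-regular bipartite graph between $B_j^-$ and $B_{j+1}^+$, and a $\kappa N$-regular graph inside $B_j^-$. The connectivity is $3/4-(\eta+\kappa)/8\ge3/4-\varepsilon$.

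Let $p_u:=\E_vw_{uv}\sin(\theta_v-\theta_u)$. The right-hand side of \eqref{eq:lag} equals $(p_u-\tau r_u)\cos\alpha$. A direct computation gives
\[
    p_u=\pm\frac{\eta\cos2t-\sin2t}8=\pm\frac{\tau\kappa}{16}\quad(u\in B_j^\pm),
    \qquad
    r_u-r_{u'}=\frac\kappa8\quad(u\in B_j^+,\ u'\in B_j^-),
\]
with $r_u$ independent of $j$. Thus all oscillators have the same velocity, and $\theta$ rotates rigidly.

The linearized equation is $\dot f=-(\cos\alpha)Lf$, where
\[
    (Lf)_u=\E_vw_{uv}\bigl[\cos(\theta_v-\theta_u)+\tau\sin(\theta_v-\theta_u)\bigr](f_u-f_v).
\]
The operator $L$ annihilates constants, and $\E fLf=\cQ_\theta(f)+\tau\E pf^2$ by antisymmetry of the sine. It suffices to show that this is positive for nonzero $f$ with $\E f=0$, since the variance of $f$ then decays exponentially.

We have $H_j=\eta\sin(2t)/64$ and $T=t$, so
\[
    H_j-160T^2\ge\eta t\Bigl(\frac1{64}-320\lambda\Bigr)\ge\frac{\lambda\eta^2}{128}.
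\]
The function $p$ sums to zero on each cluster and satisfies $\abs p\le\eta/8$. Hence, by \eqref{eq:cycle-gap},
\[
    \tau\E pf^2=\tau\E p(2bg+g^2)\ge-\frac{\tau^2\eta^2}8\sum_jd_j^2-\Bigl(\frac1{64}+\frac{\tau\eta}8\Bigr)\E g^2.
\]
Since $\tau^2/8<\lambda/128$ and $1/64+\tau\eta/8<1/20$, \cref{lem:four} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of \cref{thm:main}]
The hypotheses of (1) say that $\delta\le1/4$ and $\norm\omega_\infty+\delta<1/2$. By \cref{lem:existence}, there is exactly one locked state $\theta^*$ in an open arc of length $\pi/2$, and it is strictly stable. Let $\theta$ be any locked state that is strictly stable, or that has positive semidefinite Hessian if $\delta<1/4$. \Cref{prop:rho} gives $\rho>1/2$, so \cref{prop:confinement} places its phases in $(-\pi/4,\pi/4)$. Hence $\theta=\theta^*$, which proves (1).

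Part (2) is \cref{prop:one-edge}.

For (3), join two cliques of size $n/2$ by a $k$-regular bipartite graph, so that $\mu(G)=1/2+k/n$. Let $\omega=\Omega$ on one clique and $\omega=-\Omega$ on the other. Averaging the locking equations over the first clique cancels its internal edges and gives $\Omega\le k/n$. Thus there is no locked state when $\Omega>k/n$.

Now fix $0<\Omega<1/2$. A stable locked state has positive semidefinite Hessian, so by (1) every graph with $\mu(G)>\max\{3/4,1/2+\Omega\}$ is $\Omega$-monostable. Letting $n\to\infty$ in (2) gives $\mu_{\mathrm c}(\Omega)\ge3/4$, and letting $k/n\uparrow\Omega$ in (3) gives $\mu_{\mathrm c}(\Omega)\ge1/2+\Omega$.
\end{proof}

\begin{remark}[Arbitrary frequencies]
By \cref{thm:main}(2) and \cref{thm:arbitrary}, the least connectivity that guarantees at most one stable locked state for \emph{all} frequencies lies in $[3/4,11/12]$. We have not determined it. \Cref{prop:rho} does give a sharp statement of this kind: if $\mu(G)>3/4$, then every stable locked state has order parameter above $1/2$, whatever the frequencies. By \cref{prop:one-edge}, below $3/4$ the order parameter can be arbitrarily small.
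\end{remark}

\begin{remark}[Dynamics]
Our results concern locked states. When $\omega\ne0$, the energy \eqref{eq:energy} is not bounded below, and we do not claim that almost every trajectory of \eqref{eq:model} converges to the unique stable locked state.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aeyels-rogge}
D.~Aeyels and J.~A. Rogge, \emph{Existence of partial entrainment and stability of phase locking behavior of coupled oscillators}, Progr. Theoret. Phys. \textbf{112} (2004).

\bibitem{randomstrasse}
A.~S. Bandeira, A.~Kireeva, A.~Maillard, and A.~R\"odder, \emph{Randomstrasse101: Open problems of 2024}, preprint, 2025.

\bibitem{bramburger-holzer}
J.~Bramburger and M.~Holzer, \emph{Capturing the critical coupling of large random Kuramoto networks with graphons}, arXiv:2503.01589.

\bibitem{canale}
E.~A. Canale, \emph{From weighted to unweighted graphs in synchronizing graph theory}, arXiv:2209.06362.

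\bibitem{dorfler-bullo}
F.~D\"orfler and F.~Bullo, \emph{On the critical coupling for Kuramoto oscillators}, SIAM J. Appl. Dyn. Syst. \textbf{10} (2011).

\bibitem{kst}
M.~Kassabov, S.~H. Strogatz, and A.~Townsend, \emph{Sufficiently dense Kuramoto networks are globally synchronizing}, Chaos \textbf{31} (2021), 073135.

\bibitem{kuramoto}
Y.~Kuramoto, \emph{Self-entrainment of a population of coupled non-linear oscillators}, Lecture Notes in Physics \textbf{39}, Springer, 1975.

\bibitem{lepsveridze-zhang}
S.~Lepsveridze and S.~Zhang, \emph{Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing}, arXiv:2608.20010.

\bibitem{ling}
S.~Ling, \emph{On the critical coupling of the finite Kuramoto model on dense networks}, arXiv:2004.03202.

\bibitem{ling-xu-bandeira}
S.~Ling, R.~Xu, and A.~S. Bandeira, \emph{On the landscape of synchronization networks: A perspective from nonconvex optimization}, SIAM J. Optim. \textbf{29} (2019), 1879--1907.

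\bibitem{lu-steinerberger}
J.~Lu and S.~Steinerberger, \emph{Synchronization of Kuramoto oscillators in dense networks}, Nonlinearity \textbf{33} (2020), 5905--5918.

\bibitem{mcrae}
A.~D. McRae, \emph{Benign landscapes for synchronization on spheres via normalized Laplacian matrices}, arXiv:2503.18801.

\bibitem{mirollo-strogatz}
R.~E. Mirollo and S.~H. Strogatz, \emph{The spectrum of the locked state for the Kuramoto model of coupled oscillators}, Phys. D \textbf{205} (2005).

\bibitem{okeeffe-lower}
K.~P. O'Keeffe, \emph{Beyond 11/16: dense Kuramoto networks that resist synchrony}, arXiv:2610.21271.

\bibitem{okeeffe-upper}
K.~P. O'Keeffe, \emph{Below 3/4: the critical connectivity of Kuramoto networks is at most 0.717}, arXiv:2611.40684.

\bibitem{sakaguchi-kuramoto}
H.~Sakaguchi and Y.~Kuramoto, \emph{A soluble active rotator model showing phase transitions via mutual entrainment}, Progr. Theoret. Phys. \textbf{76} (1986).

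\bibitem{taylor}
R.~Taylor, \emph{There is no non-zero stable fixed point for dense networks in the homogeneous Kuramoto model}, J. Phys. A \textbf{45} (2012), 055102.

\bibitem{tss}
A.~Townsend, M.~Stillman, and S.~H. Strogatz, \emph{Dense networks that do not synchronize and sparse ones that do}, Chaos \textbf{30} (2020), 083142.

\end{thebibliography}

\end{document}
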